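# A one-cycle proof of the supertropical Cramer rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhakian and Rowen proved that Cramer's formula gives the greatest tangible solution of a nonsingular supertropical linear system. We prove this directly from the definitions, over an arbitrary supertropical domain. Existence follows from one row expansion. Maximality follows from the fact that a self-map of a finite set has a cycle. The results on quasi-inverses that the original proof requires then become corollaries.

## 1. The theorem

A *supertropical domain* is a commutative semiring $R=\mathcal T\sqcup\mathcal G_0$. Here $\mathcal T$ is a multiplicative monoid of *tangible* elements, and $\mathcal G_0$ is an ideal of *ghosts*, which includes $0$. The map $\nu(a)=a+a$ is an idempotent semiring homomorphism onto $\mathcal G_0$, and it maps $\mathcal T$ onto $\mathcal G_0\setminus\{0\}$. Addition satisfies
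$$a+b=\nu(a)\ \text{ if }\nu(a)=\nu(b),\qquad a+b\in\{a,b\}\ \text{ otherwise.}$$
Thus $\mathcal G_0$ is totally ordered, with addition as maximum. We do not assume that tangible elements are invertible or that $\nu$ is injective on $\mathcal T$.

**Throughout, $\le$, $<$ and "largest" refer to $\nu$-values**, and $a\cong b$ means $\nu(a)=\nu(b)$. We write $b\models a$ ("$b$ ghost-surpasses $a$") if $b=a+g$ for some ghost $g$. Fix any map $a\mapsto\hat a$ from $R$ to $\mathcal T\cup\{0\}$ such that $\hat a\cong a$, and $\hat a=a$ for $a\in\mathcal T\cup\{0\}$. All these notations apply entrywise to vectors and matrices. A vector is *tangible* if its entries lie in $\mathcal T\cup\{0\}$.

The determinant $|A|$ of a square matrix is its permanent. The $(k,i)$ entry of $\operatorname{adj}(A)$ is the permanent of $A$ with row $i$ and column $k$ deleted. If $|A|$ is invertible, and hence tangible, put $A^\nabla=|A|^{-1}\operatorname{adj}(A)$.

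**Theorem** (Izhakian–Rowen [IR, Theorems 3.5 and 3.8]). *Let $A$ be an $n\times n$ matrix over a supertropical domain, with $|A|$ invertible. Let $v\in R^n$ and $x^*=\widehat{A^\nabla v}$.*

*(a) If $v$ is tangible, then $Ax^*\models v$.*

*(b) If $x$ is tangible and $Ax+v$ is ghost, in particular if $Ax\models v$, then $x\le x^*$.*

So for tangible $v$, the vector $x^*$ is the greatest tangible solution of $Ax\models v$. This property determines it up to $\cong$.

## 2. Earlier proofs, and what is new

**The original proof.** In [IR], part (a) is derived from Laplace identities and a lemma on the map $a\mapsto\hat a$. Part (b) is first proved for quasi-identity matrices, by an extremal-ratio argument that produces a cycle. The reduction to that case needs three further results:

- $A^\nabla A$ is a quasi-identity [IR0];
- a quasi-identity is its own quasi-inverse [IR0];
- $A^\nabla AA^\nabla\cong A^\nabla$ [IR, Theorem 2.18].

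The first and third are proved using Hall's marriage theorem.

**Elimination.** Over the extended tropical semiring of real numbers, Akian, Gaubert and Guterman [AGG1, Theorem 6.6] show that the hypothesis of (b) makes $|A|x+\operatorname{adj}(A)v$ ghost. They use determinantal identities and the elimination method of Plus [P]. Their result extends the generic Cramer rule of [RST] and implies (b) in that setting. Wang and Cao [WC, §3.2] recently derived the upper bound for real tropical systems in this way.

**Iteration.** In [AGG2], existence is proved for a broad class of extended tropical semirings by Jacobi and Gauss–Seidel iterations. This shortest-path viewpoint also offers a route to (b). One normalizes $A$ to $I+B$, iterates the inequality $x\le Bx+v$, disposes of the remainder, and identifies the Kleene star of $B$ with the adjoint up to $\cong$ ([Y]; see [N, Proposition 3.8]).

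**This paper.** The theorem is known, and the contribution is its proof. The main saving is in (b). We treat $v$ as column $0$ and let each equation point to a competitor of its diagonal term. We then add one artificial arrow $0\to k$. Any cycle of the resulting map yields a monomial of the $k$th Cramer numerator that bounds $|A|x_k$. The proof needs no matrix identity beyond row and column expansion, and no matching theorem, elimination or iteration.

The underlying moves are classical. For homogeneous square systems, Izhakian exchanges entries along a cycle [I, Lemma 2.9], and swaps two entries to tie maximal minors [I, §3]. Our proof of (b) extends the first move by the artificial arrow. Our proof of (a) writes the second as an exact identity.

Exactness matters when $\nu$ is not injective on $\mathcal T$. Distinct tangibles $a\cong b$ have a ghost sum although $a\not\models b$, so showing that $Ax^*+v$ is ghost would not prove (a).

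## 3. The proof

We use four immediate consequences of the axioms.

- A sum has the $\nu$-value of its largest term. It equals that term if all other terms are strictly smaller, and it is ghost otherwise.
- If $g$ is ghost and $g\ge a$, then $g=a+g\models a$.
- A product is tangible exactly when all its factors are.
- Multiplication preserves $\le$, and multiplication by $c\ne0$ preserves $<$.

For the last assertion, let $a<b$. Only $\nu$-values matter, so we may take $b$ and $c$ tangible. Then $ca+cb=cb$ is tangible, which rules out $ca\cong cb$. In particular, $R$ has no zero divisors, and nonzero factors can be cancelled from inequalities.

Put $N=\{0,1,\dots,n\}$ and $a_{i0}=v_i$. For $j\in N$, let $d_j$ be the permanent of the $n\times(n+1)$ matrix $(v\mid A)$ with column $j$ deleted:
$$d_j=\sum_{\pi(0)=j}w(\pi),\qquad w(\pi)=\prod_{i=1}^n a_{i,\pi(i)},$$
where $\pi$ ranges over permutations of $N$. Then $d_0=|A|$, and expansion along column $0$ gives $(A^\nabla v)_k=d_k/d_0$ for $k\ge1$.

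### Existence

Fix a row $i$ and put $t_j=a_{ij}d_j$. Thus $t_0=d_0v_i$, and $t_j\cong d_0a_{ij}x_j^*$ for $j\ge1$. Expanding $d_j$ along row $i$ gives
$$t_j=\sum_{l\in N\setminus\{j\}}m_{jl},\qquad m_{jl}=m_{lj},\tag{1}$$
where $m_{jl}$ is $a_{ij}a_{il}$ times the permanent with row $i$ and columns $j,l$ deleted. (The empty permanent is $1$.)

Each summand of $t_0$ is a summand of some $t_l$ with $l\ge1$, so $v_i\le(Ax^*)_i$. If there is a tie for the largest of $t_1,\dots,t_n$, then $(Ax^*)_i$ is ghost, and hence ghost-surpasses $v_i$.

Otherwise, let $t_k$ be strictly the largest of $t_1,\dots,t_n$. For $l\notin\{0,k\}$, symmetry gives $m_{kl},m_{0l}\le t_l<t_k$. So (1) reduces to
$$t_k=m_{k0}=t_0,\qquad\text{that is,}\qquad a_{ik}\,(d_k/d_0)=v_i .$$
If $v_i$ is tangible, then $d_k/d_0$ is tangible and therefore equals $x_k^*$. If $v_i=0$, then $a_{ik}x_k^*=0$. In both cases $(Ax^*)_i=a_{ik}x^*_k=v_i$. This proves (a). ∎

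### Maximality

Since $|A|$ is tangible, its expansion has a single largest term, and that term is tangible. Reordering the equations changes neither the solutions nor the $d_j$, so assume that this term is $d_0=a_{11}\cdots a_{nn}$.

Put $x_0=1$. Each sum $\sum_{j\in N}a_{ij}x_j$ is ghost, while $a_{ii}x_i$ is tangible or zero. So for each $i\ge1$ there is an index $f(i)\in N\setminus\{i\}$ with
$$a_{ii}x_i\le a_{i,f(i)}\,x_{f(i)}.\tag{2}$$

Fix $k\ge1$. We must show that $d_0x_k\le d_k$, and we may assume $x_k\ne0$. **Set $f(0)=k$.** By (2), $f$ maps the finite set $S=\{j\in N:x_j\ne0\}$ into itself, so it has a cycle in $S$. Let $\pi$ be the permutation of $N$ that agrees with $f$ on this cycle and fixes everything else. Since $f$ has no fixed point, $\pi\ne\mathrm{id}$.

Multiply together the inequalities $a_{ii}x_i\le a_{i,\pi(i)}x_{\pi(i)}$ for $i\in S\setminus\{0\}$. Then multiply both sides by $x_{\pi(0)}$ and by the $a_{ii}$ with $i\notin S$. As $\pi$ permutes $S$, both sides contain the nonzero factor $\prod_{j\in S}x_j$. Cancelling it leaves
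$$d_0\,x_{\pi(0)}\le w(\pi).$$

If $\pi(0)=0$, then $w(\pi)$ is another term of $|A|$ that is at least as large as the diagonal term, which is impossible. Hence $\pi(0)=k$, and
$$d_0x_k\le w(\pi)\le d_k .$$
This proves (b) and completes the proof of the theorem. ∎

## 4. Consequences

Nothing in this section is needed for the theorem. We show that the same two arguments also yield the results of [IR] on maximal quasi-inverses and on computing eigenvectors.

A *quasi-identity* is a matrix $E$ with $1$ on the diagonal and ghosts elsewhere, such that $|E|=1$ and $E^2=E$.

**Corollary 1** ([IR, Theorems 2.8 and 2.18, Lemma 2.15]). *Let $|A|$ be invertible, $Q=A^\nabla$ and $E=AQ$. Then:*

1. *$QAQ\cong Q$.*
2. *$A\hat Q=E$, and $E$ is a quasi-identity.*
3. *If $AX=E$, then $QAQ\models X$, and hence $X\le\hat Q$.*

*The left-handed statements follow by transposition.*

*Proof.* Apply (a) to the unit vectors. Since $Q\models\hat Q$, we get $E\models A\hat Q\models I$. Off the diagonal, $E$ and $A\hat Q$ therefore have ghost entries with equal $\nu$-values. Row expansion gives $e_{ii}=1$, which forces $(A\hat Q)_{ii}=1$. So $A\hat Q=E\models I$. By transposition, $QA\models I$.

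Reordering the rows of $A$ preserves all three assertions, so assume that the diagonal gives the largest term of $|A|$. Write $A=D+B$, where $D$ is the (invertible) diagonal part and $B$ is the off-diagonal part. After (2), the maximality proof did not use the tangibility of $x$. It therefore shows that, for all $x,v\in R^n$,
$$Dx\le Bx+v\quad\Longrightarrow\quad x\le Qv.\tag{3}$$

By (1), every summand of $t_i$ occurs in another $t_l$, so $x=Qv$ satisfies the premise of (3). Thus $DQ\le BQ+I$. The matrix $Z=D^{-1}(BQ+I)\ge Q$ then satisfies $DZ\le BZ+I$. Applying (3) to its columns gives $Z\le Q$. Hence
$$DQ\cong BQ+I\cong E.\tag{4}$$
Since $Q\le QE$, it follows that
$$D(QE)\cong BQE+E\cong BQE+BQ+I\cong B(QE)+I.$$
Now (3) gives $QE\le Q$. This proves assertion 1, and also that $E^2\cong E$.

Suppose that $e_{ij}e_{ji}\ge1$ for some $i\ne j$. Since $QE\cong Q$, the columns of $Q$ satisfy
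$$q_i\ge e_{ji}q_j\ge e_{ji}e_{ij}q_i\ge q_i,$$
so $q_i\cong e_{ji}q_j$. By (4), the inequality $Dq_i\le Bq_i$ holds outside row $i$. It holds in row $i$ too, because it holds there for $q_j$. Then (3) gives $q_i=0$, contradicting $e_{ii}=1$.

Thus $e_{ij}e_{ji}<1$ for all $i\ne j$. Since $e_{jk}e_{kl}\le e_{jl}$, the product of the entries of $E$ around any cycle of length at least two is $<1$. Hence $|E|=1$, and $E^2$ has $1$ on the diagonal. The other entries of $E^2$ are ghosts, so $E^2\cong E$ gives $E^2=E$. This proves assertion 2.

Finally, if $AX=E$, then $QAQ=(QA)X\models X$. ∎

**Corollary 2** (cf. [IR, Theorem 5.6]). *Let $A$ be any square matrix, $\beta\in\mathcal T\cup\{0\}$, and $M=A+\beta I$. Expand $|M|$ into monomials in $\beta$ and the entries of $A$. Suppose that one largest monomial takes $\beta$ from row $i$, and another takes an entry of $A$ from row $i$. If $u$ is the $i$th column of $\operatorname{adj}(M)$, then $A\hat u+\beta\hat u$ is ghost.*

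*Proof.* Identity (1) requires no hypothesis on the matrix. Apply it to $M$ with row $i$ deleted, whose maximal minors are the entries of $u$. It shows that every row of $Mu$ other than row $i$ has a tie for its largest term.

Row $i$ is $\beta u_i+\sum_k a_{ik}u_k=|M|$, which has such a tie by hypothesis. Ties persist when $u$ is replaced by $\hat u$. ∎

In the notation of [IR], the hypothesis holds for $\beta=\beta_\ell$ and $i\in J_\ell$. The two monomials come from the multicycles $C_{\ell-1}$, which avoids $i$, and $C_\ell$, which contains $i$. The conclusion is the statement to which [IR] reduces its eigenvector theorem. When $\nu$ is injective on $\mathcal T$, it is equivalent to $A\hat u\models\beta\hat u$.
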